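# Phase retrieval in $\mathbb C^d$ with $4d-3-\alpha(d-1)$ vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conca, Edidin, Hering and Vinzant proved that $4d-4$ generic intensity measurements determine every vector of $\mathbb C^d$ up to a global phase. Fewer measurements were known to suffice only for $d=4$ and $d=6$. We prove that $4d-3-\alpha$ suitable measurements suffice in every dimension, where $\alpha$ is the number of ones in the binary expansion of $d-1$. We also improve the known lower bound. The two bounds coincide when $\alpha\le2$, and when $d$ is odd and $\alpha\le4$.

## 1. Introduction

Vectors $a_1,\dots,a_N\in\mathbb C^d$ *do phase retrieval* if the numbers $|a_j^*x|^2$ determine every $x\in\mathbb C^d$ up to a unimodular factor. Let $m(d)$ be the least $N$ for which such vectors exist. Write $\alpha(k)$ for the number of ones in the binary expansion of $k$. Throughout,
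$$d\ge2,\qquad n=d-1,\qquad \alpha=\alpha(n).$$

### Previous results

*Upper bounds.* Bodmann and Hammen [BH] constructed $4d-4$ vectors that do phase retrieval. Conca, Edidin, Hering and Vinzant [CEHV] proved that $4d-4$ generic vectors do so, and that $m(d)=4d-4$ when $\alpha=1$.

The equality $m(d)=4d-4$ was conjectured for all $d$ in [BCMN]. Two counterexamples are known, both certified by computer: $m(4)\le11$, due to Vinzant [V], and $m(6)\le19$, due to M. Kim [K]. Xu [X] asked whether $4d-m(d)$ is bounded. Li [L] showed that a nonempty open set of families of $4d-5$ vectors fails to do phase retrieval. Thus no bound below $4d-4$ can hold for generic vectors.

*Lower bounds.* Following Heinosaari, Mazzarella and Wolf [HMW], Wang and Xu [WX, Theorem 5.2] proved for $d>4$ that
$$m(d)\ge4d-2-2\alpha+\epsilon,\qquad 
\epsilon=\begin{cases}1&d\text{ odd},\ \alpha\equiv2\pmod4,\\2&d\text{ odd},\ \alpha\equiv3\pmod4,\\0&\text{otherwise.}\end{cases}\tag{1}$$
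Huang and J. Kim [HK] proved that $m(4)=11$. The value of $m(d)$ was therefore known for $d=2^k+1$ and for $d=4$.

*Measurements of higher rank.* If arbitrary Hermitian forms $x^*A_jx$ are allowed, then for $d>4$ it suffices to take $4d-3-\alpha$ forms, and one fewer if $d$ is even [HMW, WX]. These forms come from Milgram's bilinear maps [Mi]. They are not of the form $|a_j^*x|^2$, so they give no upper bound on $m(d)$.

### New results

**Theorem A.** *Let $d\ge2$ and $N=4d-3-\alpha$. There are a polynomial curve $\gamma:\mathbb R\to\mathbb C^d$ and $\varepsilon>0$ such that $\gamma(t_1),\dots,\gamma(t_N)$ do phase retrieval for any distinct $t_1,\dots,t_N\in[0,\varepsilon]$. In particular,*
$$m(d)\le4d-3-\alpha .$$

**Theorem B.** *If $\alpha\ge2$, then*
$$m(d)\ge4d-1-2\alpha+\kappa,\qquad
\kappa=\begin{cases}1&d\text{ odd},\ \alpha\equiv3\pmod4,\\2&d\text{ odd},\ \alpha\equiv0\pmod4,\\0&\text{otherwise.}\end{cases}$$

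Theorem B improves (1) by one when $d$ is even or $\alpha\equiv1\pmod 4$, and by two when $d$ is odd and $\alpha\equiv0\pmod4$. In the other cases it agrees with (1).

**Corollary C.**

1. *If $\alpha\le2$, or if $d$ is odd and $\alpha\le4$, then $m(d)=4d-3-\alpha$.*
2. *The equality $m(d)=4d-4$ holds if and only if $d-1$ is a power of two.*
3. *For all $d$ we have $\alpha+3\le4d-m(d)\le2\alpha+2$. In particular $4d-m(d)$ is unbounded, which answers Xu's question.*

The corollary follows directly from the two theorems and the case $\alpha=1$ in [CEHV]. It determines $m(d)$ for all $d\le7$ and all odd $d\le61$. Here are some values.

| $d$ | 6 | 7 | 8 | 10 | 11 | 12 | 13 | 15 | 16 | 31 |
|---|---|---|---|---|---|---|---|---|---|---|
| previously | 18–19 | 23–24 | 24–28 | 34–36 | 39–40 | 40–44 | 47–48 | 54–56 | 54–60 | 114–120 |
| now | **19** | **23** | 25–26 | **35** | **39** | 41–42 | **47** | **54** | 55–57 | **117** |

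### Methods

For Theorem A we regard signals as polynomials. Comparing their moduli on two circles or lines by reflection is a known device [BH, J, K]. There the angle is an irrational multiple of $\pi$, which excludes rotational symmetry. We use the angles $\pi/2,\pi/4,\pi/8,\dots$ instead. Each new line forces a further symmetry, and this halves the number of conditions needed on the next line.

Point samples on these lines can be lost at common zeros of the two signals. We therefore use integrals along the lines, and we show that the resulting conditions are limits of equally many rank-one measurements.

For Theorem B we apply Mayer's integrality theorem [Ma] on the Grassmannian of 2-planes in $\mathbb C^d$. The idea that rank-one measurements give a normal bundle an additional section over a hypersurface appears in [HK], for $\mathbb{CP}^2\subset\mathbb{CP}^3$. Lemma 5 is an analogue on the Grassmannian.

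## 2. Proof of Theorem A

Identify $\mathbb C^d$ with the space $V$ of complex polynomials of degree at most $n$. Measurement vectors then correspond to complex linear functionals on $V$.

Let $\mathcal H$ be the real vector space of functions
$$F(z)=\sum_{k,l=0}^nQ_{kl}z^k\bar z^l\qquad(z\in\mathbb C)$$
with $Q$ Hermitian. The function $F$ determines $Q$. Fix a norm on $\mathcal H$, and put
$$X=\{|p|^2-|q|^2:\ p,q\in V\}\subset\mathcal H .$$
This cone is closed, since it corresponds to the matrices with at most one positive and at most one negative eigenvalue. The function $|p|^2-|q|^2$ is zero exactly when $p$ and $q$ differ by a unimodular factor.

For functionals $\ell,\ell'$ on $V$, define
$$\langle\ell,\ell'\rangle_F=\operatorname{Re}\sum_{k,l}Q_{kl}\,\ell(z^k)\overline{\ell'(z^l)} .$$
This is linear in $F$, and it equals $\operatorname{Re}\big(\ell(p)\overline{\ell'(p)}\big)$ when $F=|p|^2$. Hence $\ell_1,\dots,\ell_N$ do phase retrieval if and only if no nonzero $F\in X$ satisfies $\langle\ell_i,\ell_i\rangle_F=0$ for all $i$.

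### 2.1. From moment conditions to vectors

Let $\mathcal P_w$ be the space of polynomials with real coefficients and degree less than $w$.

**Lemma 1.** *Let $w\ge1$, and let $\mu$ be a compactly supported complex measure on $\mathbb C$. Suppose that no nonzero $F\in X$ satisfies*
$$F|_{\mathbb R}=0\qquad\text{and}\qquad\operatorname{Re}\int PF\,d\mu=0\quad\text{for all }P\in\mathcal P_w.\tag{2}$$
*Put $N=2n+1+w$. For real $t$ define the functionals*
$$e_t(p)=p(t),\qquad \ell_t(p)=\sum_{k=0}^{N-1}t^{N-1-k}\int\bar z^k\,p(z)\,d\bar\mu(z).$$
*Then for every sufficiently small $\varepsilon>0$ and all distinct $t_1,\dots,t_N\in[0,\varepsilon]$, the functionals $e_{t_i}+\varepsilon\ell_{t_i}$ do phase retrieval.*

*Proof.* Put $G_F(t)=\langle e_t,\ell_t\rangle_F$ and $H_F(t)=\langle\ell_t,\ell_t\rangle_F$. These are real polynomials in $t$ of bounded degree, and they depend linearly on $F$. We have
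$$\langle e_t+\varepsilon\ell_t,\ e_t+\varepsilon\ell_t\rangle_F=F(t)+2\varepsilon G_F(t)+\varepsilon^2H_F(t).$$

If $g$ is a complex polynomial of degree less than $N$, the coefficient of $t^{N-1}$ in $g(t)\overline{\ell_t(p)}$ is $\int g\bar p\,d\mu$. Take $g=Pp$ with $P\in\mathcal P_w$, and take real parts. This gives
$$[t^{N-1}]\big(P\,G_F\big)=\operatorname{Re}\int PF\,d\mu\tag{3}$$
for $F=|p|^2$. By linearity, (3) holds for all $F\in\mathcal H$.

Suppose the lemma fails. Then there are positive $\varepsilon_k\to0$ and unit vectors $F_k\in X$ such that
$$g_k=F_k|_{\mathbb R}+2\varepsilon_kG_{F_k}+\varepsilon_k^2H_{F_k}$$
has $N$ distinct zeros in $[0,\varepsilon_k]$. After passing to a subsequence, $F_k$ converges to a unit vector $F\in X$.

By Rolle's theorem, each derivative of $g_k$ of order at most $N-1$ has a zero in $[0,\varepsilon_k]$. So $F|_{\mathbb R}$ vanishes to order at least $N$ at $0$. Its degree is at most $2n<N$, and hence $F|_{\mathbb R}=0$.

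Now let $P\in\mathcal P_w$. Again by Rolle's theorem, $(Pg_k)^{(N-1)}$ has a zero in $[0,\varepsilon_k]$. The polynomial $P\cdot F_k|_{\mathbb R}$ has degree at most $w-1+2n=N-2$. Therefore
$$\frac{(Pg_k)^{(N-1)}}{2\varepsilon_k}=(PG_{F_k})^{(N-1)}+\frac{\varepsilon_k}2(PH_{F_k})^{(N-1)} .$$
In the limit we get $(PG_F)^{(N-1)}(0)=0$. By (3), $F$ satisfies (2), a contradiction. ∎

It remains to find such a measure with $w=2n-\alpha$. Put $n_j=\lfloor n/2^j\rfloor$, and let $J$ be the least index with $n_J=0$. From now on
$$w=n_0+n_1+\dots+n_{J-1}=2n-\alpha ,$$
where the second equality is Legendre's formula.

### 2.2. Lines at dyadic angles

Put $\omega_j=e^{i\pi/2^j}$. Let $X_j$ be the set of $F\in X$ that vanish on all the lines $\omega_0\mathbb R,\dots,\omega_j\mathbb R$. These sets are closed cones, and $X_0=\{F\in X:F|_{\mathbb R}=0\}$.

**Lemma 2.** *We have $X_J=\{0\}$. If $j<J$ and $F\in X_j\setminus X_{j+1}$, then $t\mapsto F(\omega_{j+1}t)$ is a nonzero polynomial with at most $n_j-1$ sign changes on $(0,\infty)$.*

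*Proof.* Let $F=|p|^2-|q|^2$ be a nonzero element of $X_j$, where $0\le j\le J$. With $f=i(p+q)$ and $g=p-q$ we have
$$F=\operatorname{Im}(f\bar g)=|g|^2\operatorname{Im}R,\qquad R=f/g .$$
The rational function $R$ has degree at most $n$. It is real on $\mathbb R$ away from its poles, so it has real coefficients. It is nonconstant because $F\neq0$.

The function $R$ is also real on $\omega_j\mathbb R$. So for all but finitely many real $t$,
$$R(\omega_jt)=\overline{R(\omega_jt)}=R(\bar\omega_jt).$$
Thus $R(\omega_j^2z)=R(z)$. Since $\omega_j^2$ is a primitive $2^j$-th root of unity, $R$ is a rational function of $z^{2^j}$. That is,
$$R(z)=\frac{a(z^{2^j})}{b(z^{2^j})}$$
with real polynomials $a,b$ of degree at most $n_j$. For $j=J$ this would make $R$ constant. Hence $X_J=\{0\}$.

Now let $j<J$, $t>0$ and $y=t^{2^j}$. Then $(\omega_{j+1}t)^{2^j}=iy$. Except at finitely many points, $F(\omega_{j+1}t)$ has the same sign as
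$$\operatorname{Im}\big(a(iy)\,b(-iy)\big).$$
This is an odd real polynomial in $y$ of degree at most $2n_j$. It therefore equals $yB(y^2)$ with $\deg B\le n_j-1$. If $F\notin X_{j+1}$ then $B\ne0$, so $B$ has at most $n_j-1$ positive zeros. ∎

### 2.3. Moments along the lines

Put $c=e^{i\pi/3}$. For $P\in\mathcal P_w$ and $0\le j<J$, define a real polynomial $P_j$ by
$$P_j(t)=\operatorname{Re}\big(cP(\omega_{j+1}t)\big)\qquad(t\in\mathbb R).$$
Given positive numbers $r_0,\dots,r_{J-1}$ and $\eta$, define linear maps $T_j:\mathcal H\to\mathcal P_w^*$ by
$$(T_jF)(P)=\int_{r_j}^{r_j+\eta}P_j(t)\,F(\omega_{j+1}t)\,dt .$$

**Lemma 3.** *One can choose the numbers $r_j$ and $\eta$, a norm on $\mathcal P_w^*$, and closed sets $K_0,\dots,K_{J-1}\subset\mathcal P_w^*$ invariant under multiplication by real scalars, so that:*

(a) *$\big\|\sum_jv_j\big\|\ge\frac13\sum_j\|v_j\|$ whenever $v_j\in K_j$ for all $j$;*

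(b) *if $F\in X_j$, then $T_jF\in K_j$, and $T_jF=0$ if and only if $F\in X_{j+1}$.*

*Proof.* **Step 1: the points $r_j$.** Put $\lambda_{j,k}(P)=P_j^{(k)}(r_j)/k!$. We claim that for suitable $r_j>0$ the $w$ functionals
$$\lambda_{j,k}\qquad(0\le j<J,\ \ 0\le k<n_j)\tag{4}$$
form a basis of $\mathcal P_w^*$. We have
$$\lambda_{j,k}(z^l)=c_{j,l}\binom lk r_j^{\,l-k},\qquad c_{j,l}=\cos\Big(\frac\pi3+\frac{\pi l}{2^{j+1}}\Big).$$
No $c_{j,l}$ is zero, because $1/6$ is not a dyadic rational.

Take the Laplace expansion of the determinant of this $w\times w$ matrix along the row blocks indexed by $j$. Its terms correspond to ordered partitions $(S_0,\dots,S_{J-1})$ of $\{0,\dots,w-1\}$ with $|S_j|=n_j$. Each term is a constant times
$$\prod_jr_j^{\,\sum_{l\in S_j}l-\binom{n_j}2}.$$
The constant is nonzero, since $\det\big[\binom lk\big]_{l\in S_j,\,k<n_j}$ is a nonzero multiple of a Vandermonde determinant. The lexicographically smallest exponent vector comes from exactly one partition, the one into consecutive blocks in increasing order. So the determinant is a nonzero polynomial in the $r_j$. Fix positive $r_j$ at which it does not vanish.

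**Step 2: the sets $K_j$.** Give $\mathcal P_w^*$ the $\ell^1$ norm in the basis (4). Let $\pi_j$ be the coordinate projection onto the span of the $\lambda_{j,k}$ with $k<n_j$. Put
$$K_j=\{v:\ \|v-\pi_jv\|\le\tfrac12\|\pi_jv\|\}.$$
For $v_j\in K_j$ we have
$$\Big\|\sum v_j\Big\|\ge\sum\|\pi_jv_j\|-\sum\|v_j-\pi_jv_j\|\ge\frac12\sum\|\pi_jv_j\|\ge\frac13\sum\|v_j\| .$$
This proves (a).

**Step 3: the length $\eta$.** Let $0<\eta\le1$. Below, $C$ denotes constants independent of $F$ and $\eta$.

If $F\in X_{j+1}$ then $T_jF=0$. So let $F\in X_j\setminus X_{j+1}$, and put
$$f(y)=F\big(\omega_{j+1}(r_j+y)\big),\qquad \beta_k=\int_0^\eta y^kf(y)\,dy,\qquad M=\sum_{k<n_j}|\beta_k| .$$
Taylor expansion of $P_j$ at $r_j$ gives $T_jF=\sum_{k<w}\beta_k\lambda_{j,k}$.

Let $y_1,\dots,y_s$ be the points of $(0,\eta)$ where $f$ changes sign. By Lemma 2, $s\le n_j-1$. Put $h(y)=\prod_i(y-y_i)$. Then $hf$ is a nonzero polynomial that does not change sign on $[0,\eta]$. Since $h$ has bounded coefficients and degree less than $n_j$,
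$$0<\int_0^\eta|hf|=\Big|\int_0^\eta hf\Big|\le CM.\tag{5}$$

For $n_j\le k<w$, divide with remainder: $y^k=hq+\rho$, where $\deg\rho<s$. Rescaling $[0,\eta]$ to $[0,1]$ shows that $|q|\le C\eta^{k-s}$ on $[0,\eta]$, and that the coefficient of $y^l$ in $\rho$ has modulus at most $C\eta^{k-l}$. All these exponents are at least $1$. So (5) gives
$$|\beta_k|\le\sup_{[0,\eta]}|q|\int_0^\eta|hf|+\Big|\int_0^\eta\rho f\Big|\le C\eta M .$$

Thus $T_jF=u+u'$, where $u=\sum_{k<n_j}\beta_k\lambda_{j,k}$ satisfies $\pi_ju=u$ and $\|u\|=M>0$, while $\|u'\|\le C\eta M$. Fix $\eta$ so that $C\eta\le\frac13$ for every $j$. Then
$$\|\pi_jT_jF\|\ge\tfrac23M,\qquad\|T_jF-\pi_jT_jF\|\le\tfrac13M .$$
So $T_jF$ is a nonzero element of $K_j$. This proves (b). ∎

### 2.4. Combining the lines

**Lemma 4.** *Some real linear combination $L$ of $T_0,\dots,T_{J-1}$ satisfies $LF\ne0$ for all $F\in X_0\setminus\{0\}$.*

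*Proof.* Put $C_0=\{0\}$ and $C_j=K_0+\dots+K_{j-1}$. These sets are invariant under real scalars, and they are closed by Lemma 3(a). By downward induction on $j$ we find a linear combination $L_j$ of $T_j,\dots,T_{J-1}$ such that
$$L_jF\notin C_j\qquad\text{for all }F\in X_j\setminus\{0\}.\tag{6}$$
Then $L=L_0$ proves the lemma.

Since $X_J=\{0\}$, we can take $L_J=0$. Given $L_{j+1}$, we claim that $L_j=T_j+\delta L_{j+1}$ satisfies (6) for small $\delta>0$. Otherwise there are positive $\delta_k\to0$ and unit vectors $F_k\in X_j$ with
$$v_k:=T_jF_k+\delta_kL_{j+1}F_k\in C_j .$$
We may assume that $F_k$ converges to a unit vector $F\in X_j$.

Since $T_jF_k\in K_j$, Lemma 3(a) gives
$$\|T_jF_k\|\le3\|v_k-T_jF_k\|=3\delta_k\|L_{j+1}F_k\|\longrightarrow0 .$$
Hence $T_jF=0$, and $F\in X_{j+1}$ by Lemma 3(b). On the other hand,
$$L_{j+1}F_k=\delta_k^{-1}(v_k-T_jF_k)\in C_{j+1}.$$
As $C_{j+1}$ is closed, $L_{j+1}F\in C_{j+1}$. This contradicts (6) for $j+1$. ∎

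*Proof of Theorem A.* Write $L=\sum_j\theta_jT_j$ with $\theta_j\in\mathbb R$. Define $\mu$ by
$$\int\varphi\,d\mu=c\sum_j\theta_j\int_{r_j}^{r_j+\eta}\varphi(\omega_{j+1}t)\,dt .$$
Every $F\in\mathcal H$ is real valued, so $\operatorname{Re}\int PF\,d\mu=(LF)(P)$. By Lemma 4, $\mu$ satisfies the hypothesis of Lemma 1 with $w=2n-\alpha$. The number of measurements is
$$N=2n+1+w=4d-3-\alpha .$$
Let $\gamma(t)$ be the vector representing the functional $e_t+\varepsilon\ell_t$. It depends polynomially on the real variable $t$, and Lemma 1 gives the theorem. ∎

## 3. Proof of Theorem B

We use the following form of Mayer's integrality theorem [Ma].

**Integrality theorem.** *Let $Y$ be a closed oriented manifold of even dimension. Let $\nu$ be an oriented real vector bundle of rank $r\ge1$ on $Y$, with Pontryagin class $\prod_i(1+y_i^2)$. If $r$ is even, assume that the Euler class $e(\nu)$ is zero. Let $\xi\in H^2(Y;\mathbb Z)$ reduce to $w_2(Y)+w_2(\nu)$ modulo $2$. Then*
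$$I=2^{\lfloor(r-1)/2\rfloor}\int_Ye^{\xi/2}\,\hat A(Y)\prod_i\cosh\frac{y_i}2$$
*is an integer. It is even if $\xi=0$, $\dim Y\equiv4\pmod8$ and $r\equiv0,\pm1\pmod8$.*

For reference, this follows from the Atiyah–Singer index theorem (see [LM]) as follows. The bundle $TY\oplus\nu$ has a $\mathrm{Spin}^c$ structure with class $\xi$. The number $I$ is the index of the Dirac operator twisted by the spinors of $\nu$ when $r$ is odd, and by its half-spinors when $r$ is even. In the even case the Chern character of the half-spinors is
$$\tfrac12\Big(\prod2\cosh\frac{y_i}2\pm\prod2\sinh\frac{y_i}2\Big),$$
and the second product is a multiple of $e(\nu)=0$. Under the final hypotheses the half-spin representations of $\mathrm{Spin}(\dim Y)$ are quaternionic and the twisting representation is real. The kernel and cokernel are then quaternionic, so the index is even.

### 3.1. A bundle with zero Euler class

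Let $\alpha\ge2$, so that $d\ge4$. Suppose that $a_1,\dots,a_N$ do phase retrieval. They span $\mathbb C^d$, so after an invertible linear change of coordinates we may assume that $\sum_ja_ja_j^*$ is the identity.

Let $G$ be the Grassmannian of complex 2-planes in $\mathbb C^d$. It is simply connected and has real dimension $4n-4$. Let $E\to G$ be the real rank-3 bundle whose fibre $E_\Pi$ consists of the traceless Hermitian matrices with range in the plane $\Pi$.

The map $\mathcal A(Q)=(a_j^*Qa_j)_{j=1}^N$ sends traceless matrices into
$$W=\Big\{v\in\mathbb R^N:\sum_j v_j=0\Big\}.$$
A nonzero $Q\in E_\Pi$ has the form $xx^*-yy^*$ with $x,y$ nonzero and orthogonal. By phase retrieval, $\mathcal A(Q)\ne0$. Hence $\mathcal A$ embeds $E$ in the trivial bundle $G\times W$. Let $\nu$ be its orthogonal complement. It is orientable and has rank $r=N-4$.

**Lemma 5.** *If $0<r<4n-4$, then $e(\nu)=0$.*

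*Proof.* Project the vector $v=(1,-1,0,\dots,0)\in W$ to each fibre of $\nu$. The resulting section vanishes at $\Pi$ only if $v=\mathcal A(Q)$ for some $Q\in E_\Pi$.

In that case let $b_1,b_2$ be the orthogonal projections of $a_1,a_2$ to $\Pi$. Then $b_1^*Qb_1=1$ and $b_2^*Qb_2=-1$. A Hermitian form cannot take both signs on one complex line. So $b_1$ and $b_2$ are linearly independent.

The zero set of the section is therefore a compact subset of
$$U=\{\Pi\in G:\ \Pi\cap\{a_1,a_2\}^\perp=0\}.$$
This set is either empty or a standard affine chart, diffeomorphic to $\mathbb R^{4n-4}$. Thus $e(\nu)$ lies in the image of the compactly supported cohomology group $H^r_c(U;\mathbb Z)$, which is zero. ∎

### 3.2. The characteristic number

Let $S$ be the tautological bundle on $G$, and let $x,y$ now denote the Chern roots of $S^*$. When $S$ splits as a sum of line bundles $S_1\oplus S_2$, we have $E\cong\mathbb R\oplus\operatorname{Hom}(S_1,S_2)$. Since $E\oplus\nu$ is trivial, the splitting principle gives
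$$w_2(\nu)\equiv x+y\pmod2,\qquad\prod_i\cosh\frac{y_i}2=\frac1{\cosh\frac{x-y}2}.$$
From $TG\oplus\operatorname{End}S\cong(S^*)^{\oplus d}$ we get
$$w_2(G)\equiv d(x+y)\pmod 2,\qquad\hat A(G)=\frac{\phi(x)^d\phi(y)^d}{\phi(x-y)^2},\qquad\phi(t)=\frac{t}{2\sinh(t/2)} .$$
So we may take $\xi=\tau(x+y)$, where $\tau=0$ for odd $d$ and $\tau=1$ for even $d$. Put
$$I_0=\int_G\frac{e^{\tau(x+y)/2}\,\hat A(G)}{\cosh\frac{x-y}2},$$
and let $v_2$ denote the 2-adic valuation.

**Lemma 6.** $v_2(I_0)=\alpha+1-2n$.

*Proof.* For a symmetric power series $g$, the standard integration formula on $G$ is
$$\int_Gg(x,y)=-\frac12\operatorname*{Res}_{x=0}\operatorname*{Res}_{y=0}\frac{(x-y)^2g(x,y)}{x^dy^d}\,dx\,dy .$$
Substitute $u=e^x-1$ and $v=e^y-1$. Put $\sigma=u+v$ and $D=(1+u)(1+v)$. Then $dx\,dy=du\,dv/D$, and
$$4\sinh^2\frac{x-y}2=\frac{(u-v)^2}D,\qquad\cosh\frac{x-y}2=\frac{1+\sigma/2}{D^{1/2}},\qquad4\sinh\frac x2\sinh\frac y2=\frac{uv}{D^{1/2}} .$$
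Therefore
$$I_0=\Lambda\Big(\frac{D^b}{1+\sigma/2}\Big),\qquad\text{where}\quad\Lambda(g)=-\frac12[u^nv^n]\big((u-v)^2g\big),\quad b=\frac{d+\tau-3}2 .$$
Here $b$ is an integer with $0\le b\le n-1$.

The number $\Lambda(\sigma^i(uv)^j)$ vanishes unless $i=2k$ with $k=n-1-j$. In that case it is the Catalan number
$$\mathrm{Cat}_k=\binom{2k}k-\binom{2k}{k+1}=\frac{(2k)!}{k!\,(k+1)!}.$$
Expand $D^b=\sum_j\binom bj(uv)^j(1+\sigma)^{b-j}$. For $i\ge b-j$, the coefficient of $\sigma^i$ in $(1+\sigma)^{b-j}/(1+\sigma/2)$ is $(-1)^{b-j}(-\frac12)^i$. This applies to $i=2n-2-2j$, because $b+j\le2n-2$. Hence
$$I_0=2^{-(2n-2)}\sum_{j=0}^b(-1)^{b-j}\binom bj4^j\,\mathrm{Cat}_{n-1-j}.$$

Legendre's formula $v_2(k!)=k-\alpha(k)$ gives $v_2(\mathrm{Cat}_k)=\alpha(k+1)-1$. So the term with $j=0$ has valuation $\alpha-1$.

For $j\ge1$ we have $\alpha(n-j)\ge\alpha-\alpha(j)\ge\alpha-j$. So the $j$-th term has valuation at least
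$$2j+\alpha(n-j)-1\ge\alpha+j-1>\alpha-1 .$$
The sum therefore has valuation exactly $\alpha-1$, which proves the lemma. ∎

### 3.3. Conclusion

*Proof of Theorem B.* Adding vectors preserves phase retrieval. So in each case it suffices to exclude the value of $N$ just below the claimed bound.

Write $N=4n-s$, so that $r=4n-4-s$. In each case below $0<s\le2\alpha-2$. Hence $0<r<4n-4$, and Lemma 5 allows us to apply the integrality theorem. By Lemma 6,
$$v_2(I)=\Big\lfloor\frac{r-1}2\Big\rfloor+\alpha+1-2n=\alpha-2-\Big\lfloor\frac s2\Big\rfloor .$$

If $s=2\alpha-2$, then $v_2(I)=-1$, which is impossible for an integer. Hence $m(d)\ge4d-1-2\alpha$.

Now let $d$ be odd. Then $\xi=0$, $\dim G\equiv4\pmod8$ and $r\equiv4-s\pmod8$.

* If $\alpha\equiv3\pmod4$, take $s=2\alpha-3$. Then $r\equiv1\pmod8$, so $I$ must be even. But $v_2(I)=0$. Hence $m(d)\ge4d-2\alpha$.
* If $\alpha\equiv0\pmod4$, take $s=2\alpha-4$. Then $r\equiv0\pmod8$, so $I$ must be even. Again $v_2(I)=0$. Hence $m(d)\ge4d+1-2\alpha$. ∎

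## 4. Remarks

1. The unit vectors of $X$ form a compact set, so phase retrieval is an open condition. Theorem A therefore gives a nonempty open set of injective families of size $4d-3-\alpha$. In particular, $4d-5$ independent complex Gaussian vectors do phase retrieval with positive probability if and only if $d-1$ is not a power of two.

2. For $d=2^k+2$ with $k\ge2$ we have $m(d)=4d-5$, whereas $4d-6$ Hermitian forms suffice [WX]. So rank-one measurements are strictly more expensive than general Hermitian ones in infinitely many dimensions.

3. The small parameters in Lemmas 1 and 4 come from compactness arguments, and we give no explicit values for them. We also do not know whether $m(d)=4d-3-\alpha$ holds for all $d$. The first open case is $m(8)\in\{25,26\}$.

## References

[BCMN] A. S. Bandeira, J. Cahill, D. G. Mixon, A. A. Nelson, *Saving phase: injectivity and stability for phase retrieval*, Appl. Comput. Harmon. Anal. 37 (2014), 106–125.

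[BH] B. G. Bodmann, N. Hammen, *Stable phase retrieval with low-redundancy frames*, Adv. Comput. Math. 41 (2015), 317–331.

[CEHV] A. Conca, D. Edidin, M. Hering, C. Vinzant, *An algebraic characterization of injectivity in phase retrieval*, Appl. Comput. Harmon. Anal. 38 (2015), 346–356.

[HK] M. Huang, J. Kim, *Phase retrieval in $\mathbb C^4$ requires exactly eleven measurements*, arXiv:2607.27719.

[HMW] T. Heinosaari, L. Mazzarella, M. M. Wolf, *Quantum tomography under prior information*, Comm. Math. Phys. 318 (2013), 355–374.

[J] P. Jaming, *Uniqueness results in an extension of Pauli's phase retrieval problem*, Appl. Comput. Harmon. Anal. 37 (2014), 413–441.

[K] M. Kim, *Nineteen vectors and a certificate of their phase-retrieval injectivity in $\mathbb C^6$*, arXiv:2608.06822.

[L] Z. Li, *Resolution of Vinzant's conjecture on phase retrieval injectivity*, arXiv:2606.17922.

[LM] H. B. Lawson, M.-L. Michelsohn, *Spin Geometry*, Princeton University Press, 1989.

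[Ma] K. H. Mayer, *Elliptische Differentialoperatoren und Ganzzahligkeitssätze für charakteristische Zahlen*, Topology 4 (1965), 295–313.

[Mi] R. J. Milgram, *Immersing projective spaces*, Ann. of Math. 85 (1967), 473–482.

[V] C. Vinzant, *A small frame and a certificate of its injectivity*, Proc. SampTA 2015, IEEE, 197–200.

[WX] Y. Wang, Z. Xu, *Generalized phase retrieval: measurement number, matrix recovery and beyond*, Appl. Comput. Harmon. Anal. 47 (2019), 423–446.

[X] Z. Xu, *The minimal measurement number problem in phase retrieval: a review of recent developments*, arXiv:1707.01205.
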